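\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\acts}{\curvearrowright}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\epsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\trip}{\operatorname{Tri}}
\newcommand{\qm}{quasi-M\"obius}

\begin{document}

\title[Rigidity for quasi-M\"obius actions]{A short proof of rigidity for quasi-M\"obius actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonk and Kleiner showed that a uniformly \qm\ action on a compact
Ahlfors $n$-regular space of topological dimension $n$ is
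quasi-symmetrically conjugate to a M\"obius action on $\Sph^n$, provided
it is cocompact on triples. We give a short proof, in which the
parametrization of the space by $\Sph^n$ comes from one elementary
minimization and one pointwise limit.
\end{abstract}

\maketitle

\section{Introduction}

The Hausdorff dimension of a compact metric space is never smaller than
its topological dimension, and for limit sets equality tends to force
roundness. Bowen \cite{Bow} discovered this for quasi-Fuchsian surface
groups. Sullivan \cite{Sul} and Yue \cite{Yue} found higher dimensional
versions, and Bourdon \cite{Bou} treated lattices acting on
${\rm CAT}(-1)$-spaces. Bonk and Kleiner \cite[Thm.~1.1]{BK} then proved
the following theorem, which involves no ambient space and does not assume
that the given space is a sphere.

\begin{theorem}[Bonk--Kleiner]\label{main}
Suppose the compact metric space $Z$ is Ahlfors $n$-regular and has
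topological dimension $n\ge1$. Then every uniformly \qm\ action $G\acts Z$
that is cocompact on triples is quasi-symmetrically conjugate to an action
$G\acts\Sph^n$ by M\"obius transformations.
\end{theorem}

Definitions are recalled in Section~\ref{defs}. For the round sphere
$Z=\Sph^n$ the theorem was known earlier, by work of Tukia and others. As
in \cite{BK}, we quote that result (Theorem~\ref{round} below) and use it
only in the last step. The contribution of \cite{BK} is the construction
of a \qm\ homeomorphism between $Z$ and $\Sph^n$. The purpose of this
paper is to give a much shorter construction, which also needs weaker
hypotheses.

\begin{theorem}\label{sphere}
Let $Z$ be a compact metric space of topological dimension at least
$n\ge1$ with the following properties.
\begin{itemize}
\item[(A)] There are a finite Borel measure $\mu$ on $Z$ and $c>0$ such
that $\mu(B(z,r))\ge cr^n$ for $z\in Z$ and $0<r\le\diam(Z)$.
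\item[(B)] There are $\eta$ and $\delta>0$ such that any three distinct
points of $Z$ are sent to points with mutual distances at least $\delta$
by some $\eta$-\qm\ homeomorphism of $Z$.
\end{itemize}
Then there is a \qm\ homeomorphism $h\colon\Sph^n\to Z$.
\end{theorem}

For Ahlfors $n$-regular spaces this is \cite[Thm.~6.1]{BK}. The proof
given there starts from a Lipschitz map with a stable value. A theorem of
David and Semmes \cite[Prop.~12.8]{DS} turns it into a regular map on a
weak tangent. A structure theorem for maps of bounded multiplicity, proved
with nerves of covers, shows that this map is somewhere a local
homeomorphism. A second weak tangent is then bi-Lipschitz equivalent to
$\R^n$, and a third limit identifies its metrized one-point
compactification with $Z$. The later rigidity results known to us quote
this argument or follow its scheme; see \cite{Kin}, \cite{GCD}, and
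\cite{Sar}. Another way to find Euclidean structure in $Z$ is due to
G.\,C.~David and Le Donne \cite{DL}. They obtain a rectifiable subset, but
rely on a deep theorem of Bate \cite{Bate}.

Our proof runs as follows. We fix a Lipschitz map $f\colon Z\to\R^n$ with
a stable value, and consider pieces of $Z$, called sheets, that $f$ maps
onto a ball in a topologically essential way. We choose a sheet for which
the ratio of its measure to the volume of the ball is almost minimal. Over
a smaller ball this sheet has no measure to spare. By (A), this leaves no
room for two distant points with nearby images. Hence $f$ is bi-Lipschitz
on a ball in $Z$, up to an additive error that is arbitrarily small
compared with the radius (Section~\ref{sheets}). We then enlarge such
balls by means of (B) and obtain $h$ as a pointwise limit. A single
cross-ratio inequality shows that $h$ is injective, surjective, and \qm\
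(Section~\ref{limits}).

Regular maps, maps of bounded multiplicity, rectifiability, and
convergence of metric spaces play no role. Apart from general topology,
the proof of Theorem~\ref{sphere} uses two textbook results: the existence
of stable values and the Vitali covering theorem in $\R^n$.

\medskip\noindent
{\bf Acknowledgement.}
Several ideas are borrowed. Lipschitz maps with stable values are used
for the same purpose in \cite[Sect.~12.3]{DS} and \cite{BK}. Essential
maps onto a ball go back to Alexandroff, and Lemma~\ref{props} adapts
their standard properties; compare the treatment of stable values in
\cite[Sect.~3]{BK}. Working at a place where a ratio of measures is
nearly extremal is a device from the work of G.~David and Semmes on
Lipschitz maps; see \cite{Dav}, \cite[Ch.~12]{DS}, and \cite{Sem}. The
idea of enlarging a small ball by separating a triple in it is taken from
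\cite[Sect.~5]{BK}. What appears to be new is the minimization over
essential pieces in Lemma~\ref{key}, which yields the bi-Lipschitz
estimate before any limit is taken.

\medskip\noindent
{\bf Notation.}
We write $d$ for the metric of $Z$, and $B(a,r)$ and $\bar B(a,r)$ for
open and closed balls, always of positive radius. The sphere $\Sph^n$
carries the chordal metric and is identified with $\R^n\cup\{\infty\}$ by
stereographic projection.

\section{Cross-ratios and group actions}\label{defs}

Call a four-tuple $(x_1,x_2,x_3,x_4)$ in a metric space {\em admissible}
if its entries are distinct, except that $x_1=x_3$ is allowed. Its
{\em cross-ratio} is
$$[x_1,x_2,x_3,x_4]:=\frac{d(x_1,x_3)\,d(x_2,x_4)}{d(x_1,x_4)\,d(x_2,x_3)}.$$
The cross-ratio of distinct points of $\Sph^n$ can be computed with
Euclidean distances, if the two factors containing $\infty$ are omitted
whenever that point occurs.

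Let $\eta$ be a homeomorphism of $[0,\infty)$. An injective map
$x\mapsto x'$ between metric spaces is {\em $\eta$-\qm} if
$$[x_1',x_2',x_3',x_4']\le\eta([x_1,x_2,x_3,x_4])$$
for all admissible four-tuples. This is the usual definition, since both
sides vanish when $x_1=x_3$. The map is {\em quasi-symmetric} if the ratios
$d(x_1,x_2)/d(x_1,x_3)$ are controlled in the same way. Compositions and
inverses of \qm\ homeomorphisms are \qm, with distortion functions
depending only on the given ones. Quasi-symmetric maps are closed under
composition, and a \qm\ homeomorphism between bounded spaces is
quasi-symmetric \cite{Vai}.

A compact space $Z$ is {\em Ahlfors $n$-regular} if the Hausdorff measure
$\mathcal H^n(B(z,r))$ is comparable to $r^n$, uniformly for $z\in Z$ and
$0<r\le\diam(Z)$. An action $G\acts Z$ is {\em uniformly \qm} if all group
elements act by $\eta$-\qm\ homeomorphisms for one $\eta$. It is
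{\em cocompact on triples} if the space $\trip(Z)$ of triples of distinct
points is covered by the $G$-translates of a compact subset.

Here is the result on round spheres mentioned in the introduction.

\begin{theorem}\label{round}
For $n\ge1$, every uniformly \qm\ action $G\acts\Sph^n$ that is cocompact
on triples is conjugate, by a quasi-symmetric homeomorphism of $\Sph^n$,
to an action by M\"obius transformations.
\end{theorem}

For $n\ge2$ this is the theorem of Tukia \cite[Cor.~G(a)]{Tuk} used in
\cite{BK}. The case $n=1$ is due to Hinkkanen, Tukia, Gabai, and
Casson--Jungreis; see \cite{Mar} for references and for a version without
cocompactness. The statement for all $n\ge1$, with no assumption on
discreteness or orientation, is recorded in \cite[Sect.~4]{KL} in the
equivalent language of cobounded quasi-actions on $\Hyp^{n+1}$.

\section{Sheets of almost minimal measure}\label{sheets}

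In this section $Z$ is a compact metric space of topological dimension at
least $n$ that satisfies (A). We rescale so that $\diam(Z)=1$. Our aim is
the following proposition.

\begin{proposition}\label{charts}
There is $L\ge1$ such that for every $k\in\N$ one can find a number
$\lambda_k\ge k$ and a map $\phi_k$ from $\bar B(0,k)\sub\R^n$ to $Z$ with
the following properties, where $d_k:=\lambda_kd$.
\begin{itemize}
\item[(i)] For all $u,v\in\bar B(0,k)$,
$$|u-v|\le d_k(\phi_k(u),\phi_k(v))\le L\max\{|u-v|,1/k\}.$$
\item[(ii)] If $z\in Z$ and $d_k(z,\phi_k(0))<k$, then
$d_k(z,\phi_k(u))\le L/k$ for some $u\in\bar B(0,k)$.
\end{itemize}
\end{proposition}

Thus a suitable magnification of $Z$ contains a large ball that looks
Euclidean, up to bounded distortion and a small error. The maps $\phi_k$
need not be continuous.

Given a $1$-Lipschitz map $f\colon Z\to\R^n$ and sets $K\sub Z$ and
$E\sub\R^n$, put $K_E:=K\cap f^{-1}(E)$.

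\begin{definition}
Let $B\sub\R^n$ be a closed ball of radius $R$. A compact set
$K\sub f^{-1}(B)$ is a {\em sheet over $B$} if
\begin{itemize}
\item[(S1)] no continuous map $K\to\partial B$ agrees with $f$ on
$K_{\partial B}$, and
\item[(S2)] every point of $f^{-1}(B)$ at distance less than $R$ from $K$
lies in $K$.
\end{itemize}
\end{definition}

Condition (S1) says that $f\colon K\to B$ is essential. In particular,
sheets are nonempty.

\begin{lemma}\label{exist}
For some $1$-Lipschitz map $f\colon Z\to\R^n$ a sheet exists.
\end{lemma}

\begin{proof}
Since $Z$ has dimension at least $n$, some continuous map
$f\colon Z\to\R^n$ has a {\em stable value} $y$: there is $\eps>0$ such
that every continuous map $Z\to\R^n$ at uniform distance less than $\eps$
from $f$ takes the value $y$. (See \cite[Ch.~VI]{HW} or
\cite[Thm.~III.1]{Nag}. There the target is a cube and $y$ is an interior
point; the nearest point retraction onto the cube gives our formulation.)
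Lipschitz maps are uniformly dense by the Stone--Weierstrass theorem. So
after decreasing $\eps$ we may take $f$ to be Lipschitz, and after scaling
the target, $1$-Lipschitz.

Let $B:=\bar B(y,\eps/3)$ and $K:=f^{-1}(B)$. Then (S2) is trivial. A map
$K\to\partial B$ violating (S1), extended by $f$ outside $K$, would be
continuous, lie within $2\eps/3$ of $f$, and omit $y$. Hence (S1) holds.
\end{proof}

We fix such a map $f$ for the rest of the section.

\begin{lemma}\label{props}
Let $K$ be a sheet over a ball $B$ of radius $R$.
\begin{itemize}
\item[(i)] If $B'\sub B$ is a closed ball, then $K_{B'}$ is a sheet over
$B'$.
\item[(ii)] We have $f(K)=B$, and hence $R\le1$.
\item[(iii)] If $K$ is a union of finitely many compact sets with mutual
distances at least $R$, then one of them is a sheet over $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Condition (S2) is inherited. Suppose a map $K_{B'}\to\partial B'$
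violates (S1), and extend it by $f$ to the rest of $K$. The result is a
continuous map $K\to B$ that agrees with $f$ on $K_{\partial B}$ and omits
the center of $B'$. Following it by the radial projection from that center
onto $\partial B$, we contradict (S1) for $K$.

(ii) By (i), the compact set $f(K)$ meets every closed ball in $B$. So it
equals $B$, and $2R\le\diam(K)\le1$.

(iii) Each of the sets satisfies (S2). If each had a map violating (S1),
these maps together would violate (S1) for $K$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
There is $L\ge1$ such that for every $\eps\in(0,1/7]$ some sheet $K$, over
a ball $B=\bar B(y,R)$, satisfies
$$d(x,x')\le L\max\{|f(x)-f(x')|,\eps R\}$$
for all $x,x'\in K$ with $f(x),f(x')\in\bar B(y,R/7)$.
\end{lemma}

\begin{proof}
Let $m\in[0,\infty)$ be the infimum of $\mu(K)/R^n$ over all sheets $K$
over all balls, where $R$ denotes the radius of the ball. Choose a sheet
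$K$ over a ball $B=\bar B(y,R)$ with
$$\mu(K)<mR^n+c(\eps R)^n.$$
Then every closed ball $B'\sub B$, of radius $t$ say, satisfies
\begin{equation}\label{tight}
\mu(K_{B'})<mt^n+c(\eps R)^n.
\end{equation}
Indeed, by the Vitali covering theorem there are disjoint closed balls
$B_i\sub B\setminus B'$ whose radii satisfy $\sum t_i^n=R^n-t^n$. The sets
$K_{B_i}$ are disjoint sheets in $K\setminus K_{B'}$. So
$\mu(K\setminus K_{B'})\ge m(R^n-t^n)$, and \eqref{tight} follows.

Now let $x,x'$ be as in the statement, and put
\begin{gather*}
r:=\max\{|f(x)-f(x')|,\eps R\},\\
B':=\bar B(f(x),2r),\qquad B'':=\bar B(f(x),3r).
\end{gather*}
Since $r\le2R/7$, we have $B'\sub B''\sub B$. By a {\em chain} we mean a
finite sequence in $K_{B'}$ whose consecutive points have distance less
than $2r$.

\smallskip\noindent
{\em Step 1: Some chain joins $x$ to $x'$.}
Being joined by a chain is an equivalence relation on the compact set
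$K_{B'}$. Different classes have distance at least $2r$, so the classes
are compact and finite in number. By Lemma~\ref{props}, one class $C$ is a
sheet over $B'$. Thus $\mu(C)\ge m(2r)^n$, and \eqref{tight} gives
$$\mu(K_{B'}\setminus C)<cr^n.$$
On the other hand, $f$ maps $B(x,r)$ and $B(x',r)$ into $B'$. By (S2)
these balls lie in $K_{B'}$, and so in the classes of $x$ and $x'$,
respectively. By (A) both classes have measure at least $cr^n$. Hence both
are equal to $C$.

\smallskip\noindent
{\em Step 2: A shortest such chain has boundedly many points.}
Let $x=x_0,\dots,x_N=x'$ be a chain with $N$ minimal. The balls $B(x_i,r)$
with $i$ even are disjoint, for otherwise the chain could be shortened.
They are mapped into $B''$, and so lie in $K_{B''}$ by (S2). There are at
least $N/2$ of them. Therefore (A) and \eqref{tight} give
$$(N/2)\,cr^n\le\mu(K_{B''})\le(3^nm+c)r^n.$$
We conclude that $d(x,x')\le2Nr\le Lr$, where $L:=4(1+3^nm/c)$.
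\end{proof}

\begin{proof}[Proof of Proposition~\ref{charts}]
Apply Lemma~\ref{key} with $\eps=1/(7k^2)$, and put $\lambda_k:=7k/R\ge k$.
By Lemma~\ref{props}(ii), for each $u\in\bar B(0,k)$ we can choose a point
$\phi_k(u)\in K$ with
$$f(\phi_k(u))=y+u/\lambda_k\in\bar B(y,R/7).$$
The lower bound in (i) holds because $f$ is $1$-Lipschitz. The upper bound
is Lemma~\ref{key}, since $\lambda_k\eps R=1/k$.

If $z$ is as in (ii), then $d(z,\phi_k(0))<R/7$. So
$f(z)\in\bar B(y,R/7)$, and $z\in K$ by (S2). For $u:=\lambda_k(f(z)-y)$
the points $z$ and $\phi_k(u)$ have the same image under $f$, and
Lemma~\ref{key} gives $d_k(z,\phi_k(u))\le L/k$.
\end{proof}

\section{Limits and quasi-M\"obius parametrizations}\label{limits}

In this section we prove Theorem~\ref{sphere}. We keep the normalization
$\diam(Z)=1$ and the notation of Proposition~\ref{charts}. To avoid
passing to subsequences, fix a nonprincipal ultrafilter on $\N$. All
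limits in $k$ are taken along it, and ``for almost all $k$'' refers to it.
Every sequence in a compact metric space, or in $[0,\infty]$, then has a
limit.

Let $p_k:=\phi_k(0)$, and choose $q_k\in Z$ with $d(p_k,q_k)\ge1/2$, so
that $d_k(p_k,q_k)\ge k/2$. Extend $\phi_k$ to $\Sph^n$ by giving it the
value $q_k$ outside $\bar B(0,k)$. We say that a sequence $(x_k)$ in $Z$
{\em represents} $u\in\R^n$ if $\lim d_k(x_k,\phi_k(u))=0$, and that it
{\em represents} $\infty$ if $\lim d_k(x_k,p_k)=\infty$. Thus
$(\phi_k(u))$ represents $u$ for every $u\in\Sph^n$.

\begin{lemma}\label{rep}
{\rm(i)} Every sequence in $Z$ represents a point of $\Sph^n$.

{\rm(ii)} Let $(u_1,u_2,u_3,u_4)$ be an admissible four-tuple in $\Sph^n$,
and let $(x_k^i)$ represent $u_i$. Then $(x_k^1,x_k^2,x_k^3,x_k^4)$ is
admissible for almost all $k$, and
$$\lim\,[x_k^1,x_k^2,x_k^3,x_k^4]\le L^2[u_1,u_2,u_3,u_4].$$
\end{lemma}

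\begin{proof}
(i) Suppose $(x_k)$ does not represent $\infty$, say
$\lim d_k(x_k,p_k)<M<\infty$. For almost all $k$,
Proposition~\ref{charts}(ii) gives $v_k\in\bar B(0,k)$ with
$d_k(x_k,\phi_k(v_k))\le L/k$. The lower bound in
Proposition~\ref{charts}(i) shows that $|v_k|\le M+L$. The upper bound
then shows that $(x_k)$ represents $\lim v_k$.

(ii) Write $a_{ij}:=d_k(x_k^i,x_k^j)$, suppressing $k$. Cross-ratios are
scale invariant, so the one in question is
$a_{13}a_{24}/(a_{14}a_{23})$. If exactly one of $u_i,u_j$ is $\infty$,
then $\lim a_{ij}=\infty$. If both are finite, then
Proposition~\ref{charts}(i) gives
\begin{equation}\label{finite}
|u_i-u_j|\le\lim a_{ij}\le L|u_i-u_j|.
\end{equation}
This proves admissibility, and also the inequality when all $u_i$ are
finite.

If $u_i=\infty$ for exactly one $i$, then the quotient of the two factors
involving $i$ tends to $1$ by the triangle inequality, and we apply
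\eqref{finite} to the other two factors. In the remaining case
$u_1=u_3=\infty$. Then $a_{14}$ and $a_{23}$ tend to $\infty$, while
$a_{24}$ has a finite limit. Since $a_{13}\le a_{14}+a_{24}+a_{23}$, the
cross-ratio tends to $0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
Fix a unit vector $e\in\R^n$ and let $T:=\{0,e,\infty\}$. For $k>2L$ the
set $\phi_k(T)$ consists of three points, because
$1\le d_k(p_k,\phi_k(e))\le L<d_k(p_k,q_k)$. Let $g_k$ be a homeomorphism
given by (B) for these points, and define
$$h\colon\Sph^n\to Z,\qquad h(u):=\lim g_k(\phi_k(u)).$$
The points $h(0)$, $h(e)$, $h(\infty)$ have mutual distances at least
$\delta$.

Suppose $(u_1,u_2,u_3,u_4)$ is admissible, $(x_k^i)$ represents $u_i$, and
$z_i:=\lim g_k(x_k^i)$. We clear denominators in the \qm\ inequality for
$g_k$ and pass to the limit. By Lemma~\ref{rep}(ii) we get
\begin{equation}\label{cross}
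d(z_1,z_3)\,d(z_2,z_4)\le
\eta\big(L^2[u_1,u_2,u_3,u_4]\big)\,d(z_1,z_4)\,d(z_2,z_3).
\end{equation}
In particular this holds with $z_i=h(u_i)$. All the required properties
of $h$ follow from \eqref{cross}.

\smallskip\noindent
{\em The map $h$ is injective.}
Suppose $u_1\ne u_4$ and $h(u_1)=h(u_4)=z$. Choose distinct
$u_2,u_3\in T$ whose images differ from $z$. The four points $u_i$ are
distinct. With $z_i=h(u_i)$ the left side of \eqref{cross} is positive and
the right side is zero, a contradiction.

\smallskip\noindent
{\em The map $h$ is surjective.}
Let $z\in Z$. By Lemma~\ref{rep}(i), the sequence $x_k^1:=g_k^{-1}(z)$
represents some $u\in\Sph^n$. Put $u_1=u_3=u$, choose distinct
$u_2,u_4\in T\setminus\{u\}$, and let $x_k^i:=\phi_k(u_i)$ for $i=2,3,4$.
Then $[u_1,u_2,u_3,u_4]=0$, and \eqref{cross} gives
$\delta\,d(z,h(u))\le0$. So $z=h(u)$.

\smallskip\noindent
{\em The map $h$ is a \qm\ homeomorphism.}
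As $h$ is injective, \eqref{cross} says that it is \qm\ with distortion
function $t\mapsto\eta(L^2t)$. Fixing $u_1,u_2,u_4$ and letting
$u_3\to u_1$, we see that $h$ is continuous. A continuous bijection
between compact metric spaces is a homeomorphism.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Since $Z$ is compact and Ahlfors $n$-regular, (A) holds with
$\mu=\mathcal H^n$. Every triple in $\trip(Z)$ is moved by some element of
$G$ into a fixed compact subset of $\trip(Z)$, and on this subset the
three mutual distances have a positive lower bound. So (B) holds as well.

Theorem~\ref{sphere} gives a \qm\ homeomorphism $h\colon\Sph^n\to Z$. The
maps $h^{-1}\circ g\circ h$, $g\in G$, define an action on $\Sph^n$ that
is uniformly \qm\ and cocompact on triples. By Theorem~\ref{round}, a
quasi-symmetric homeomorphism $\psi$ of $\Sph^n$ conjugates it to an
action by M\"obius transformations. The map $h^{-1}$ is a \qm\
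homeomorphism between bounded spaces, hence quasi-symmetric. Therefore
$\psi\circ h^{-1}\colon Z\to\Sph^n$ is the desired quasi-symmetric
conjugacy. \qed

\begin{thebibliography}{99}

\bibitem{Bate}
{\sc D.~Bate}, {\em Purely unrectifiable metric spaces and perturbations
of Lipschitz functions}, Acta Math., 224 (2020), pp.~1--65.

\bibitem{BK}
{\sc M.~Bonk and B.~Kleiner}, {\em Rigidity for quasi-M\"obius group
actions}, J. Differential Geom., 61 (2002), pp.~81--106.

\bibitem{Bou}
{\sc M.~Bourdon}, {\em Sur le birapport au bord des
${\rm CAT}(-1)$-espaces}, Inst. Hautes \'Etudes Sci. Publ. Math., 83
(1996), pp.~95--104.

\bibitem{Bow}
{\sc R.~Bowen}, {\em Hausdorff dimension of quasicircles}, Inst. Hautes
\'Etudes Sci. Publ. Math., 50 (1979), pp.~11--25.

\bibitem{Dav}
{\sc G.~David}, {\em Morceaux de graphes lipschitziens et int\'egrales
singuli\`eres sur une surface}, Rev. Mat. Iberoamericana, 4 (1988),
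pp.~73--114.

\bibitem{DS}
{\sc G.~David and S.~Semmes}, {\em Fractured fractals and broken dreams},
Oxford University Press, New York, 1997.

\bibitem{GCD}
{\sc G.~C. David}, {\em Tangents and rectifiability of Ahlfors regular
Lipschitz differentiability spaces}, Geom. Funct. Anal., 25 (2015),
pp.~553--579.

\bibitem{DL}
{\sc G.~C. David and E.~Le~Donne}, {\em A note on topological dimension,
Hausdorff measure, and rectifiability}, Proc. Amer. Math. Soc., 148
(2020), pp.~4299--4304.

\bibitem{HW}
{\sc W.~Hurewicz and H.~Wallman}, {\em Dimension Theory}, Princeton
University Press, Princeton, NJ, 1941.

\bibitem{Kin}
{\sc K.~Kinneberg}, {\em Rigidity for quasi-M\"obius actions on fractal
metric spaces}, J. Differential Geom., 100 (2015), pp.~349--388.

\bibitem{KL}
{\sc B.~Kleiner and B.~Leeb}, {\em Groups quasi-isometric to symmetric
spaces}, Comm. Anal. Geom., 9 (2001), pp.~239--260. See Fact~4.2 in
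arXiv:dg-ga/9610003.

\bibitem{Mar}
{\sc V.~Markovic}, {\em Quasisymmetric groups}, J. Amer. Math. Soc., 19
(2006), pp.~673--715.

\bibitem{Nag}
{\sc J.~Nagata}, {\em Modern Dimension Theory}, Heldermann Verlag, Berlin,
1983.

\bibitem{Sar}
{\sc R.~Sardar}, {\em Rigidity for quasisymmetric actions and $n$-sphere
Bowditch boundaries}, preprint, 2026, arXiv:2611.38826.

\bibitem{Sem}
{\sc S.~Semmes}, {\em Measure-preserving quality within mappings}, Rev.
Mat. Iberoamericana, 16 (2000), pp.~363--458.

\bibitem{Sul}
{\sc D.~Sullivan}, {\em Discrete conformal groups and measurable
dynamics}, Bull. Amer. Math. Soc. (N.S.), 6 (1982), pp.~57--73.

\bibitem{Tuk}
{\sc P.~Tukia}, {\em On quasiconformal groups}, J. Analyse Math., 46
(1986), pp.~318--346.

\bibitem{Vai}
{\sc J.~V\"ais\"al\"a}, {\em Quasi-M\"obius maps}, J. Analyse Math., 44
(1984/85), pp.~218--234.

\bibitem{Yue}
{\sc C.~Yue}, {\em Dimension and rigidity of quasi-Fuchsian
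representations}, Ann. of Math. (2), 143 (1996), pp.~331--355.

\end{thebibliography}

\end{document}
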